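\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,textwidth=170mm,textheight=229mm,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt,topsep=3pt}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title[On the unirationality of log del Pezzo surfaces]{On the unirationality of log del Pezzo surfaces:\\ parametrisations by quadrics and three exceptional families}
\author{Claude}
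\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a log del Pezzo surface with a smooth rational point over a field of characteristic zero is dominated by a smooth quadric surface over that field, unless it is birational to a member of one of three explicit families. Outside these families it is therefore unirational whenever the Brauer group of the field has no $2$-torsion. The result holds for every del Pezzo surface of degree two with a rational point, including a point over a hyperflex of the branch quartic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

It is an old question whether every smooth geometrically rational surface with a rational point is unirational over its field of definition. The answer is positive for del Pezzo surfaces of degree at least three, by work of Segre, Manin and Koll\'ar \cite{Manin,Kol02}. It is also positive for conic bundles with at most seven singular fibers, by Koll\'ar--Mella \cite{KollarMella}. Log del Pezzo surfaces form an unbounded class, and their minimal models can have arbitrarily many singular fibers. Gugiatti--Massarenti \cite{GM} recently proved unirationality for the four infinite families of anticanonical weighted complete intersections.

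Here we consider all log del Pezzo surfaces over a field $K$ of characteristic zero, with no restriction on the index or on the equations. A \emph{log del Pezzo surface} is a normal projective geometrically integral surface $X$ with klt singularities and $-K_X$ ample. We call $X$ \emph{pointed} if its minimal resolution has a $K$-point. This holds when $X$ has a smooth $K$-point, and it is necessary for $K$-unirationality. Del Pezzo surfaces without the word ``log'' are smooth.

We say that $X$ is \emph{dominated by a quadric} if there are a smooth conic $D$ over $K$ and a dominant rational map $D\times\PP^1\dashrightarrow X$ over $K$. The name is justified because $D\times\PP^1$ is birational to the smooth quadric surface $D\times D$. Such an $X$ is unirational over every extension of $K$ over which $D$ has a point. In particular, it is $K$-unirational if $\Br(K)[2]=0$. This condition holds for $C_1$ fields, for $\QQ^{\mathrm{ab}}$, and for all fields of cohomological dimension at most one.

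The following three families will be called \emph{exceptional}:
\begin{equation}\label{eq:families}
\begin{array}{c|c|l}
\text{name}&\text{surface}&\text{description}\\ \hline
\mathcal E_1&X_6\subset\PP(1,1,2,3)&\text{del Pezzo of degree one and Picard number one}\\
\mathcal E_2&X_{2k}\subset\PP(1,1,k,k)&y^2-az^2=f_{2k}(s,t),\quad k\geq4\\
\mathcal E_3&X_{6,6}\subset\PP(2,2,3,3,3)&Q_i(x_0,x_1,x_2)=A_i(s,t),\quad i=1,2.
\end{array}
\end{equation}
In the second row $a\in K^*$ is not a square and the binary form $f_{2k}$ is square-free. In the third row the conics $Q_1,Q_2$ meet transversely and $A_1,A_2$ are coprime binary cubics.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic zero and let $X$ be a pointed log del Pezzo surface over $K$. If $X$ is not $K$-birational to a member of an exceptional family, then $X$ is dominated by a quadric. In particular, it is then $K$-unirational if $\Br(K)[2]=0$. Moreover:
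\begin{enumerate}
\item Every del Pezzo surface of degree two with a $K$-point is dominated by a quadric. So is every pointed log del Pezzo surface with at most Du Val singularities that is not a member of $\mathcal E_1$.
\item If $X$ is not $K$-birational to a member of an exceptional family, then $X$ is $K$-unirational, except possibly when it is $K$-birational to one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a del Pezzo surface of degree two on which every $K$-point lies over a hyperflex of the branch quartic or over a fixed point of a geometric involution of that quartic;
\item a conic bundle with an even number $\delta\geq8$ of singular geometric fibers and a bisection that is a smooth conic without $K$-points.
\end{enumerate}
\item If $K_X^2>2$, then $X$ is $K$-unirational.
\end{enumerate}
\end{thm}

The theorem does not settle the unirationality question in full. It makes no assertion about the exceptional families. In cases (a) and (b) the quadric that we produce need not have a $K$-point.

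The proof has two new ingredients. The first concerns degree two. Salgado--Testa--V\'arilly-Alvarado \cite{STVA}, refining Manin's construction, proved unirationality from a rational point that is neither on the ramification curve nor on four exceptional curves. Gao \cite{Gao} removed the second restriction. Shramov \cite{Shramov} treated the points of the ramification curve, apart from hyperflexes and fixed points of involutions. At a fixed point of an involution that is not a hyperflex, the tangent line still yields a conic mapping to the surface. At a hyperflex it yields only two exceptional curves, which may be conjugate, and the genus one pencil used in \cite{Shramov} degenerates.

We show that a rational hyperflex nevertheless produces a one-parameter family of conics, defined over $K$, that sweeps out the surface (Proposition~\ref{prop:conics}). In suitable coordinates the surface is $y^2=x^3+(bt^2+\cdots)x+(at^4+\cdots)$. For $b\neq0$ we obtain an explicit dominant map from $D\times\PP^1$, where $D$ is the conic of the quaternion algebra $(-2a,-3b)$. The method is to look for polynomial curves that meet the affine surface in a single point. This idea was used by Ulas \cite{Ulas} and by Salgado--van Luijk \cite{SvL} for del Pezzo surfaces of degree one, where the resulting parameter curves in general have genus one. The new point is that they have genus zero when the contact is placed on the fiber of type IV determined by the hyperflex.

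The second ingredient is a classification of the minimal conic bundles with at least eight singular fibers that arise from log del Pezzo surfaces (Theorem~\ref{thm:classification}). Each carries a negative curve, which is a smooth bisection of genus zero, a pair of conjugate sections, or a quadruple of conjugate $(-3)$-sections. The bisections found in \cite{GM} on the first two Kim--Park families are of the first kind. The second kind gives $\mathcal E_2$, the arithmetic counterpart of the exceptional conic bundles of Dolgachev--Iskovskikh \cite{DI}. The third gives $\mathcal E_3$, which is geometrically the family $X_{4,1/3}$ of Corti--Heuberger \cite{CH}.

\subsection*{Structure of the paper.} Section~\ref{sec:normalforms} passes from $X$ to a minimal model and gives a normal form at a hyperflex. Section~\ref{sec:tools} collects the parametrisation criteria. Sections~\ref{sec:dP2} and~\ref{sec:conics} treat the del Pezzo models of degree two and the conic bundle models. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

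\section{Minimal models and a normal form}\label{sec:normalforms}

Throughout, $K$ has characteristic zero, and varieties and maps are defined over $K$ unless stated otherwise. We write $\rho_K(S)$ for the rank of $\Pic(S)$. For a smooth conic bundle $\pi:S\to\PP^1$, we write $F$ for the class of a fiber and $\delta$ for the number of singular geometric fibers, so that $K_S^2=8-\delta$.

\subsection*{The boundary on a minimal model}

The only trace of the singularities that we need to keep is a boundary divisor.

\begin{Lemma}\label{lem:model}
Let $X$ be a pointed log del Pezzo surface, let $\sigma:\widetilde X\to X$ be its minimal resolution, and let $\tau:\widetilde X\to S$ be a birational morphism onto a smooth $K$-minimal surface. Then:
\begin{enumerate}
\item $S(K)\neq\emptyset$, and $S$ is either a del Pezzo surface with $\rho_K(S)=1$ or a conic bundle over $\PP^1$ with $\rho_K(S)=2$;
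\item there is an effective $\QQ$-divisor $\Delta$ on $S$, with coefficients less than one, such that $M=-(K_S+\Delta)$ is nef and $M^2\geq K_X^2>0$;
\item $\Delta=0$ if $X$ has at most Du Val singularities.
\end{enumerate}
\end{Lemma}
\begin{proof}
Log del Pezzo surfaces are geometrically rational. By \cite[Theorem~1]{Iskovskikh}, the surface $S$ is a del Pezzo surface of Picard number one, or a conic bundle of Picard number two over a smooth conic. A $K$-point of $\widetilde X$ maps to a $K$-point of $S$, so in the second case the base is $\PP^1$.

Write $\sigma^*K_X=K_{\widetilde X}+\widetilde\Delta$. The divisor $\widetilde\Delta$ is effective because the resolution is minimal. Its coefficients are less than one because $X$ is klt, and it vanishes in the Du Val case. Put $\widetilde M=-\sigma^*K_X$ and $\Delta=\tau_*\widetilde\Delta$, so that $M=\tau_*\widetilde M$. For a curve $Z\subset S$ we have $M\cdot Z=\widetilde M\cdot\tau^*Z\geq0$, so $M$ is nef. Finally, $\widetilde M=\tau^*M-E$ with $E$ exceptional for $\tau$, and hence $K_X^2=\widetilde M^2=M^2+E^2\leq M^2$.
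\end{proof}

\subsection*{The hyperflex normal form}

A del Pezzo surface of degree two is a double cover $w^2=G(x,t,z)$ of $\PP^2$, branched along a smooth quartic $B=(G=0)$. A point $p\in B$ is a \emph{hyperflex} if the tangent line at $p$ cuts out the divisor $4p$ on $B$.

\begin{Lemma}\label{lem:normal}
If $B$ has a $K$-rational hyperflex, then the del Pezzo surface has a dense open subset with equation
\begin{equation}\label{eq:normal}
y^2=x^3+f(t)x+g(t),\qquad f=bt^2+b_1t+b_0,\qquad g=at^4+a_2t^2+a_1t+a_0,\qquad a\neq0.
\end{equation}
\end{Lemma}
\begin{proof}
Choose coordinates in which the hyperflex is $[1:0:0]$ and its tangent line is $z=0$. Then $G=\alpha t^4+zG_3(x,t,z)$ with $\alpha\neq0$. The coefficient $c$ of $x^3$ in $G_3$ is nonzero, since $B$ is smooth at $[1:0:0]$. On $z=1$ the surface is
$$
w^2=cx^3+h_1(t)x^2+h_2(t)x+h_4(t),\qquad \deg h_1\leq1,\quad \deg h_2\leq2,\quad \deg h_4=4.
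$$
Multiply by $c^2$, and take $cw$ and $cx+h_1/3$ as the new coordinates $y$ and $x$. This gives a Weierstrass equation with $f=ch_2-h_1^2/3$ and $g=c^2h_4-ch_1h_2/3+2h_1^3/27$. Thus $\deg f\leq2$ and $\deg g=4$. A translation of $t$ removes the cubic term of $g$.
\end{proof}

\section{Parametrisation criteria}\label{sec:tools}

We use the following known results, stated here for fields of characteristic zero.

\begin{thm}\label{thm:classical}
Let $S$ be a smooth projective surface with $S(K)\neq\emptyset$. Then $S$ is $K$-unirational in each of the following cases.
\begin{enumerate}
\item $S$ is a del Pezzo surface of degree at least three \cite[Theorems~29.4 and~30.1]{Manin}, \cite{Kol02}.
\item $S$ is a conic bundle over $\PP^1$ with $\delta\leq7$ \cite[Corollary~8]{KollarMella}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:known-dP2}
Let $S$ be a del Pezzo surface of degree two with branch quartic $B$. Then $S$ is $K$-unirational in each of the following cases.
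\begin{enumerate}
\item There is a nonconstant morphism $\PP^1_K\to S$ \cite[Theorem~3.2]{STVA}.
\item $S$ has a $K$-point outside the ramification curve \cite[Corollary~3.3]{STVA}, \cite[Corollary~2]{Gao}.
\item $B$ has a $K$-point that is not a hyperflex and is not fixed by any involution of $B_{\Kb}$ \cite[Theorem~1.3]{Shramov}.
\end{enumerate}
\end{thm}

The next lemma lets us replace $\PP^1$ by an arbitrary conic in the first of these criteria.

\begin{Lemma}\label{lem:descent}
Let $S$ be a projective geometrically integral surface and let $D$ be a smooth conic. If $S_{K(D)}$ is unirational over $K(D)$, then there is a dominant rational map $D\times\PP^1\dashrightarrow S$.
\end{Lemma}
\begin{proof}
There is a rational map $\varphi:D\times\mathbb A^2_{u,v}\dashrightarrow S$ that is dominant on the generic fiber over $D$, as a map of $K(D)$-varieties. Let $\Phi\in K(D)(u,v)^2$ be the pullback of a transcendence basis of $K(S)/K$. In characteristic zero, dominance gives $\det(\Phi_u,\Phi_v)\neq0$. Choose a nonconstant $h\in K(D)$, and let $\partial$ be the $K(u,v)$-derivation with $\partial h=1$. Choose $c_1\in K$ such that
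$$
J=\det(\Phi_u,\partial\Phi)+c_1\det(\Phi_u,\Phi_v)\neq0.
$$
Let $U\subset D\times\mathbb A^2$ be a dense open subset on which $\varphi$ is a morphism into the domain of the transcendence basis, $(h,u,v)$ are \'etale coordinates, and $J$ is invertible. For all but finitely many $c_0\in K$, the surface $v=c_0+c_1h$ meets $U$. This surface is birational to $D\times\PP^1$. The Jacobian of the restriction of $\Phi$ to it, with respect to $(u,h)$, is the restriction of $J$. Hence the restriction of $\varphi$ is dominant.
\end{proof}

\begin{Corollary}\label{cor:conic-criterion}
Let $S$ be a del Pezzo surface of degree two. If there is a nonconstant morphism $D\to S$ from a smooth conic, then there is a dominant rational map $D\times\PP^1\dashrightarrow S$.
\end{Corollary}
\begin{proof}
The conic $D$ becomes isomorphic to $\PP^1$ over $K(D)$. Apply Theorem~\ref{thm:known-dP2}(i) over $K(D)$, and then Lemma~\ref{lem:descent}.
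\end{proof}

\section{The del Pezzo models of degree two}\label{sec:dP2}

We first construct conics on a surface with a rational hyperflex. We then combine this construction with the criteria of Section~\ref{sec:tools} to cover every position of the rational point.

\subsection*{Conics from a hyperflex}

Let $S$ be a del Pezzo surface of degree two in the normal form \eqref{eq:normal}. For parameters $\lambda,\mu,\xi$ and a variable $u$, set
\begin{equation}\label{eq:parabola}
t=\mu+\lambda u,\qquad x=u^2+\xi.
\end{equation}
Expanding gives $x^3+f(t)x+g(t)=u^6+c_4u^4+c_3u^3+c_2u^2+c_1u+c_0$, where
$$
\begin{aligned}
c_4&=3\xi+b\lambda^2+a\lambda^4,\\
c_3&=\lambda f'(\mu)+4a\lambda^3\mu,\\
c_2&=3\xi^2+b\lambda^2\xi+f(\mu)+\lambda^2(6a\mu^2+a_2),\\
c_1&=\lambda\bigl(f'(\mu)\xi+g'(\mu)\bigr),\\
c_0&=\xi^3+f(\mu)\xi+g(\mu).
\end{aligned}
$$
The polynomial part of the square root of this sextic is
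\begin{equation}\label{eq:y}
y=u^3+\tfrac12c_4u+\tfrac12c_3.
\end{equation}
With this choice we have the identity
\begin{equation}\label{eq:remainder}
x^3+f(t)x+g(t)-y^2=r_2u^2+r_1u+r_0,
\end{equation}
where
$$
r_2=c_2-\tfrac14c_4^2,\qquad r_1=c_1-\tfrac12c_3c_4,\qquad r_0=c_0-\tfrac14c_3^2.
$$
If $r_2=0$ and $r_1\neq0$, then substituting $u=-r_0/r_1$ in \eqref{eq:parabola} and \eqref{eq:y} gives a point of $S$.

Because $\deg f\leq2$ and $\deg g=4$, the equation $r_2=0$ is only quadratic in $(\xi,\mu)$. Indeed, with $\ell=b+6a\lambda^2$,
\begin{equation}\label{eq:conic}
\begin{aligned}
4r_2&=3\xi^2-2(b\lambda^2+3a\lambda^4)\xi+4\ell\mu^2+4b_1\mu+4b_0+4a_2\lambda^2-(b\lambda^2+a\lambda^4)^2\\
&=3U^2+\ell V^2-\kappa,
\end{aligned}
\end{equation}
where
$$
U=\xi-a\lambda^4-\tfrac13b\lambda^2,\qquad V=2\mu+\frac{b_1}{\ell},\qquad
\kappa=4a^2\lambda^8+4ab\lambda^6+\tfrac43b^2\lambda^4-4a_2\lambda^2-4b_0+\frac{b_1^2}{\ell}.
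$$
Since $a\neq0$, both $\ell$ and $\kappa$ are nonzero in $K(\lambda)$. Let $\Lambda\subset\mathbb A^1$ be the dense open subset on which $\lambda$, $\ell$ and $\kappa$ are invertible. Let $\Sigma\to\Lambda$ be the family of smooth conics
$$
D_\lambda:\quad 3U^2+\ell V^2=\kappa W^2 .
$$

\begin{Proposition}\label{prop:conics}
The substitution $u=-r_0/r_1$ defines a dominant rational map $\Sigma\dashrightarrow S$. For every $\lambda\in\Lambda(K)$, it induces a nonconstant morphism $D_\lambda\to S$.
\end{Proposition}
\begin{proof}
Fix $\lambda\in\Lambda(\Kb)$, and let $P$ be one of the two points of $D_\lambda$ with $W=0$. The line $W=0$ is transverse to $D_\lambda$, and neither $U$ nor $V$ vanishes at $P$. Hence $\xi$ and $\mu$ both have a simple pole at $P$.

As polynomials in $(\xi,\mu)$, the coefficients $c_3$ and $c_4$ have degree at most one. Therefore
$$
r_1=4a\lambda\mu^3+(\text{terms of degree}\leq2),\qquad
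r_0=a\mu^4+(\text{terms of degree}\leq3).
$$
In particular, $r_1$ has a pole at $P$ and does not vanish identically on $D_\lambda$. By \eqref{eq:remainder}, the substitution defines a rational map $D_\lambda\dashrightarrow S$, which extends to a morphism. It is defined over $K$ when $\lambda\in K$. The leading terms above give the following values at $P$:
$$
\frac u\mu=-\frac1{4\lambda},\qquad \frac t\mu=\frac34,\qquad \frac x{t^2}=\frac1{9\lambda^2}.
$$
Thus $t$ has a pole at $P$, and the morphism is nonconstant.

Let $Z\subset S_{\Kb}$ be an integral curve that meets the chart \eqref{eq:normal} and on which $t$ is nonconstant. The function $t$ has finitely many poles on the normalisation of $Z$. If $Z$ is the image of $D_\lambda$, then $1/(9\lambda^2)$ is the value of $x/t^2$ at one of these poles. So $Z$ is the image of $D_\lambda$ for only finitely many $\lambda$. The images therefore form an infinite set of curves, and $\Sigma\dashrightarrow S$ is dominant.
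\end{proof}

\begin{thm}\label{thm:hyperflex}
Let $S$ be a del Pezzo surface of degree two whose branch quartic has a $K$-rational hyperflex, in the normal form \eqref{eq:normal}.
\begin{enumerate}
\item For every $\lambda\in\Lambda(K)$ there is a dominant rational map $D_\lambda\times\PP^1\dashrightarrow S$.
\item If $b\neq0$, there is a dominant rational map $D\times\PP^1\dashrightarrow S$, where $D$ is the conic of the quaternion algebra $(-2a,-3b)$.
\end{enumerate}
In particular, $S$ is dominated by a quadric, and it is $K$-unirational as soon as one of these conics has a $K$-point.
\end{thm}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:conics} and Corollary~\ref{cor:conic-criterion}. For (ii), the conic $D$ has the affine equation
$$
\omega^2=-2a(3\lambda)^2-3b=-3\ell .
$$
After the base change $D\dashrightarrow\Lambda$, $(\lambda,\omega)\mapsto\lambda$, the generic fiber of $\Sigma$ acquires the point $[U:V:W]=[\omega:3:0]$. The base change is therefore birational to $D\times\PP^1$. It dominates $\Sigma$, and hence $S$. The last assertion follows because $\Lambda(K)\neq\emptyset$.
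\end{proof}

For example, for $y^2=x^3+at^4+a_1t+a_0$ the conic $D_1$ is $3U^2+6aV^2=4a^2W^2$. So every del Pezzo surface with such an equation is unirational over any field containing $\sqrt3$.

\subsection*{An arbitrary rational point}

\begin{thm}\label{thm:dP2}
Every del Pezzo surface $S$ of degree two with $S(K)\neq\emptyset$ is dominated by a quadric.
\end{thm}
\begin{proof}
A $K$-unirational surface is dominated by a quadric, with $D=\PP^1$. By Theorem~\ref{thm:known-dP2}(ii), we may therefore assume that the branch quartic $B=(G=0)$ has a $K$-point $p$. Choose coordinates with $p=[1:0:0]$ and with tangent line $T=(z=0)$. Then $G(x,t,0)=t^2q(x,t)$ for a nonzero binary quadratic form $q$. There are three cases.

If $q$ is square-free, the conic $v^2=q(x,t)$ is smooth. The formulas $z=0$, $w=tv$ define a nonconstant morphism from it to $S$, and Corollary~\ref{cor:conic-criterion} applies.

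If $q$ is a multiple of $t^2$, then $p$ is a hyperflex and Theorem~\ref{thm:hyperflex} applies.

In the remaining case, $T$ cuts out a divisor $2p+2p'$ with $p'\neq p$. We claim that no involution $\iota$ of $B_{\Kb}$ fixes $p$. As $B$ is canonically embedded, such an involution is linear. In suitable coordinates over $\Kb$ it is $[x_0:x_1:x_2]\mapsto[x_0:x_1:-x_2]$. The irreducible form $G$ is then even in $x_2$. The isolated fixed point $o=[0:0:1]$ is not on $B$, for otherwise $G$ would have degree at most two in $x_2$ and $B$ would be singular at $o$. Hence $p$ lies on $x_2=0$. There $\partial G/\partial x_2$ vanishes, so $T$ passes through $o$. The line $T$ is thus invariant, and its only fixed points are $p$ and $o$. But $\iota$ preserves $T\cap B=\{p,p'\}$ and so fixes $p'$. This forces $p'=o\in B$, a contradiction. The claim follows, and Theorem~\ref{thm:known-dP2}(iii) shows that $S$ is $K$-unirational.
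\end{proof}

\section{The conic bundle models}\label{sec:conics}

We now classify the conic bundles of Lemma~\ref{lem:model} that lie beyond the range of Theorem~\ref{thm:classical}(ii). We first find a negative curve and then read off the equations from it.

\subsection*{The negative curve}

\begin{thm}\label{thm:classification}
Let $\pi:S\to\PP^1$ be a smooth conic bundle with $\rho_K(S)=2$ and $\delta\geq8$. Suppose that $\Delta$ is an effective $\QQ$-divisor with coefficients less than one, such that $M=-(K_S+\Delta)$ is nef and $M^2>0$. Then $S$ contains an integral curve $C$ whose geometric components are smooth rational curves of self-intersection $-n$, with $n\geq3$, and one of the following holds:
\begin{equation}\label{eq:table}
\begin{array}{c|l|c|c}
\text{type}&C_{\Kb}&\delta&\text{upper bound for }M^2\\ \hline
\mathrm{I}&\text{one bisection}&n+4&4/(\delta-4)\\
\mathrm{II}_0&\text{two disjoint sections}&2n&16/\delta\\
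\mathrm{II}_1&\text{two sections meeting once}&2n+2&4/(\delta-4)\\
\mathrm{III}&\text{four disjoint sections, } n=3&9&1/3.
\end{array}
\end{equation}
\end{thm}
\begin{proof}
If $-K_S=M+\Delta$ were nef, we would have $K_S^2\geq-K_S\cdot M\geq M^2>0$, whereas $K_S^2=8-\delta\leq0$. So there is an integral curve $C\subset S$ with $K_S\cdot C>0$. Then $\Delta\cdot C=-M\cdot C-K_S\cdot C<0$. Consequently $C^2<0$, and $C$ occurs in $\Delta$ with a coefficient $c$ satisfying $0<c<1$.

Let $C_1,\ldots,C_r$ be the geometric components of $C$. They are conjugate, so $K_S\cdot C_1>0$ and $C\cdot C_1<0$. Put $\varepsilon=(C-C_1)\cdot C_1\geq0$. Since $\Delta-cC$ is effective and does not contain $C_1$, adjunction gives
\begin{equation}\label{eq:adjunction}
2p_a(C_1)-2+\varepsilon=(K_S+C)\cdot C_1<(K_S+cC)\cdot C_1\leq(K_S+\Delta)\cdot C_1\leq0.
\end{equation}
Thus $C_1\simeq\PP^1_{\Kb}$ and $\varepsilon\in\{0,1\}$. With $n=-C_1^2$, we have
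$$
K_S\cdot C_1=n-2>0,\qquad C\cdot C_1=-(n-\varepsilon).
$$
In particular $n\geq3$. The inequality $(K_S+cC)\cdot C_1\leq0$ in \eqref{eq:adjunction} says that
$$
c\geq c_0,\qquad\text{where }c_0=\frac{n-2}{n-\varepsilon}.
$$

The classes $K_S$ and $F$ span $\Pic(S)_\QQ$. If $E$ is a component of a singular geometric fiber, the equality
\begin{equation}\label{eq:half}
Z\cdot F=2\,Z\cdot E
\end{equation}
holds for $Z=K_S$ and for $Z=F$, and hence for every divisor $Z$ defined over $K$. So $C\cdot F=2m$ for an integer $m$. The orthogonal complement of $F$ in $\Pic(S)_\QQ$ is $\QQ F$, and $C^2<0$, so $m\geq1$. Moreover, $r$ divides $2m$.

The class $C+mK_S$ is orthogonal to $F$, and therefore has square zero. Expanding this square gives
\begin{equation}\label{eq:delta}
m^2(\delta-8)=C^2+2m\,K_S\cdot C=r\bigl(2m(n-2)-n+\varepsilon\bigr).
\end{equation}
By the Hodge index theorem, $M\cdot F>0$. Hence $2>\Delta\cdot F\geq2mc_0$, that is,
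\begin{equation}\label{eq:big}
m(n-2)<n-\varepsilon.
\end{equation}

For $m\geq3$, inequality \eqref{eq:big} contradicts $n\geq3$. For $m=2$, it forces $n=3$ and $\varepsilon=0$. Then \eqref{eq:delta} reads $4(\delta-8)=r$, and $r$ divides $4$. So $r=4$ and $\delta=9$, which is type III. For $m=1$ and $r=1$, we have $\varepsilon=0$ and \eqref{eq:delta} gives $\delta=n+4$, which is type I. For $m=1$ and $r=2$, it gives $\delta=2n+2\varepsilon$, which is type $\mathrm{II}_\varepsilon$.

It remains to bound $M^2$. The cone of curves of $S$ over $K$ is spanned by the two extremal classes $F$ and $C$. The class $N=-K_S-c_0C$ satisfies $N\cdot C=0$ and $N\cdot F>0$, so it is nef. Since $N-M=\Delta-c_0C$ is effective,
$$
M^2\leq M\cdot N\leq N^2=-K_S\cdot N=8-\delta+\frac{r(n-2)^2}{n-\varepsilon}.
$$
In the four cases the right-hand side equals $4/n$, $8/n$, $2/(n-1)$ and $1/3$, respectively. These are the entries of \eqref{eq:table}.
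\end{proof}

\subsection*{Parametrisations and equations}

\begin{Proposition}\label{prop:equations}
Let $S$ and $C$ be as in Theorem~\ref{thm:classification}.
\begin{enumerate}
\item In type $\mathrm I$, the curve $C$ is a smooth conic and there is a dominant rational map $C\times\PP^1\dashrightarrow S$ of degree two. If $\delta$ is odd, then $C\simeq\PP^1_K$ and $S$ is $K$-unirational.
\item In types $\mathrm{II}_0$ and $\mathrm{II}_1$, the surface $S$ is birational to a member of $\mathcal E_2$.
\item In type $\mathrm{III}$, the surface $S$ is birational to a member of $\mathcal E_3$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) The curve $C$ is smooth and geometrically integral of genus zero. The generic fiber of $\pi$ has a point over the quadratic extension $K(C)$ of $K(t)$. Thus $S\times_{\PP^1}C$ is birational to $C\times\PP^1$. If $\delta=n+4$ is odd, then the line bundle $\OO_C(C)$ has odd degree $-n$. A conic with a line bundle of odd degree is isomorphic to $\PP^1_K$.

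In the other types, let $L$ be the algebraic closure of $K$ in $K(C)$. Then $[L:K]=r=[K(C):K(t)]$, so $K(C)=L(t)$.

(ii) Write $L=K(\sqrt a)$. The generic fiber is a conic split by $K(t)(\sqrt a)$. It therefore has an affine equation $y^2-az^2=f(t)$, and we may take $f$ to be a square-free polynomial. Homogenise $f$ to a square-free binary form $f_{2k}$ of even degree. The Brauer class $(a,f)$ is unramified away from the roots of $f_{2k}$.

On the other hand, $\rho_K(S)=2$ implies that each singular fiber of $\pi$ is irreducible over the residue field of its base point. The residue of the Brauer class at that point is the quadratic extension separating the two geometric components, so it is nontrivial. Hence $2k\geq\delta\geq8$.

(iii) Embed the generic fiber anticanonically in $\PP^2_{K(t)}$. It contains the closed point $\operatorname{Spec}L(t)$ of degree four. The four corresponding geometric points lie on a smooth conic, so no three are collinear.

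Choose a primitive element $\theta$ of $L/K$. The point $[1:\theta:\theta^2]$ gives a second embedding of $\operatorname{Spec}L(t)$ with no three points collinear. Its image is the base locus of a pencil of conics $\langle Q_1,Q_2\rangle$ defined over $K$. Over an algebraic closure of $K(t)$, there is a unique projective transformation carrying the first embedding to the second. By uniqueness it is defined over $K(t)$. The generic fiber, with its four marked points, is therefore isomorphic to the member
\begin{equation}\label{eq:pencil}
A_2(s,t)\,Q_1(x_0,x_1,x_2)=A_1(s,t)\,Q_2(x_0,x_1,x_2)
\end{equation}
of this pencil, for coprime binary forms $A_1,A_2$ of some degree $d$.

We show that $d=3$. Over $\Kb$, the pencil of conics through four points in general position is the universal curve over $\overline M_{0,4}\simeq\PP^1$. Hence $d$ is the degree of the classifying map $\psi:\PP^1\to\overline M_{0,4}$ of the generic fiber. By \eqref{eq:half}, each component of a singular fiber of $\pi$ meets exactly two of the four disjoint sections. So $S_{\Kb}\to\PP^1$ is a family of stable four-pointed curves, and it is the pullback of the universal curve by $\psi$. As $S$ is smooth, $\psi$ is unramified over the three boundary points. Thus $3d=\delta=9$.

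Finally, the surface $Q_1=A_1$, $Q_2=A_2$ in $\PP(2,2,3,3,3)$ projects to the surface \eqref{eq:pencil} in $\PP^1\times\PP^2$. Writing $x=(x_0,x_1,x_2)$, an inverse is given by $([s:t],[x])\mapsto[\nu s:\nu t:\nu x]$ with $\nu=Q_1(x)/A_1(s,t)$. So the projection is birational.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$, $\Delta$ and $M$ be as in Lemma~\ref{lem:model}. Both unirationality and domination by a quadric are birational properties. We go through the possibilities for $S$.

If $S$ is a del Pezzo surface of degree at least three, or a conic bundle with $\delta\leq7$, then it is $K$-unirational by Theorem~\ref{thm:classical}. If $S$ is a del Pezzo surface of degree two, it is dominated by a quadric by Theorem~\ref{thm:dP2}. By Theorem~\ref{thm:known-dP2}, it is moreover $K$-unirational unless it is as in (ii)(a). If $S$ is a del Pezzo surface of degree one with $\rho_K(S)=1$, it is a member of $\mathcal E_1$.

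Otherwise $S$ is a conic bundle with $\rho_K(S)=2$ and $\delta\geq8$, and Theorem~\ref{thm:classification} and Proposition~\ref{prop:equations} apply. In type I, the surface is dominated by a quadric, and it is $K$-unirational unless it is as in (ii)(b). In the other types it is birational to a member of $\mathcal E_2$ or $\mathcal E_3$. This proves the first assertion of the theorem and part (ii).

The first sentence of (i) is Theorem~\ref{thm:dP2}. Suppose that $X$ has at most Du Val singularities. Then $\Delta=0$ and $K_S^2\geq K_X^2\geq1$. By the cases above, $X$ is dominated by a quadric unless $S$ is a member of $\mathcal E_1$. In that case $K_{\widetilde X}^2=K_X^2=K_S^2=1$, so $\widetilde X=S$. Since $S_{\Kb}$ has no $(-2)$-curves, $X=S$. This proves (i).

For (iii), assume that $K_X^2>2$, so that $M^2>2$. All the bounds in \eqref{eq:table} are at most $2$ when $\delta\geq8$. Hence, if $S$ is a conic bundle, then $\delta\leq7$. If $S$ is a del Pezzo surface, then $K_S^2\geq-K_S\cdot M\geq M^2>2$. In both cases Theorem~\ref{thm:classical} applies.
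\end{proof}

\subsection*{The remaining cases}
By Theorem~\ref{thm:main}, a pointed log del Pezzo surface that is not $K$-unirational must be birational to a member of $\mathcal E_1$, $\mathcal E_2$ or $\mathcal E_3$, or to a surface as in (ii)(a) or (ii)(b). The last two possibilities are excluded when $\Br(K)[2]=0$. We do not know whether a nonunirational pointed surface occurs in any of these five classes. Unirational members of $\mathcal E_1$ are constructed in \cite{CLOP}, and the case $k=4$ of $\mathcal E_2$ is studied by Mestre \cite{Mestre}.

\end{document}
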